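\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\Oo}{{\mathcal O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Irreducibility and the canonical degree]{Irreducibility of moduli of stable bundles on a surface and the sign of the canonical degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,H)$ be a polarized complex surface with $\chi(\Oo_X)>0$. We show that if $K_X\cdot H>0$, the moduli spaces of stable vector bundles on $X$ have arbitrarily many irreducible components. This applies to every surface of general type, with every polarization. Leaving aside Enriques surfaces, it follows that all the moduli spaces are irreducible exactly when $K_X\cdot H\leq 0$. On a very general quintic, irreducibility fails already for rank three, degree one and $c_2=9$.
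\end{abstract}

\maketitle

Let $X$ be a smooth complex projective surface with an ample divisor $H$, and let $M_X(r,L,c_2)$ be the moduli space of slope stable vector bundles of rank $r$, determinant $L$ and given $c_2$. It is irreducible for $c_2\gg0$, by Gieseker--Li \cite{GiesekerLi} and O'Grady \cite{OGrady}. On some surfaces no condition on the Chern classes is needed. This is so for K3 surfaces \cite{YoshiokaAbelian, KLS}, and when $K_X\cdot H<0$, by a result of Yoshioka \cite{YoshiokaNote} which follows earlier work of Walter \cite{Walter}.

Mestrano and Simpson asked how much of this survives in general type. Continuing the work of Nijsse \cite{Nijsse}, they proved that on a very general quintic in $\pp^3$ the nonempty moduli spaces of rank two and degree one are all irreducible \cite{MS1, MS2, MS3}. They also pointed out in \cite{MS2} that no general principle was available to predict when irreducibility should hold. Our purpose is to show that there is a simple one if all ranks are considered together. The main result is:

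\begin{theorem}
\label{main}
Suppose $\chi(\Oo_X)>0$ and $K_X\cdot H>0$. For every $N$ there exist $r$, $L$ and $c_2$ such that $M_X(r,L,c_2)$ has more than $N$ irreducible components.
\end{theorem}

The hypotheses hold for every polarization on a surface of general type, minimal or not. They also hold for every polarization on a properly elliptic surface with $\chi(\Oo_X)>0$, or on a blown-up K3 or Enriques surface. The rank and degree in our examples are coprime, so strictly semistable sheaves play no role. Together with the irreducibility theorems quoted above, we obtain a dichotomy.

\begin{corollary}
\label{dichotomy}
Suppose $\chi(\Oo_X)>0$ and $X$ is not an Enriques surface. The following are equivalent:
\newline
(a)\, $K_X\cdot H\leq 0$;
\newline
(b)\, every nonempty $M_X(r,L,c_2)$ is irreducible;
\newline
(c)\, the number of irreducible components of $M_X(r,L,c_2)$ is bounded independently of $r$, $L$ and $c_2$.
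\end{corollary}

For hypersurfaces we can stay in degree one. We write $M_X(r,1,c_2)$ when $L=\Oo_X(1)$.

\begin{theorem}
\label{quintic}
Let $X\subset\pp^3$ be a smooth surface of degree $d\geq5$ with $\Pic(X)$ generated by $\Oo_X(1)$. Given $N$, for every sufficiently large $r$ there is a $c_2$ such that $M_X(r,1,c_2)$ has more than $N$ irreducible components. If $d=5$, then $M_X(3,1,9)$ is reducible.
\end{theorem}

Reducible moduli spaces on hypersurfaces were found by Mestrano \cite{Mestrano}, and on sextics in \cite{MS3}. Examples with arbitrarily many components are due to Friedman \cite{Friedman} and Coskun--Huizenga \cite{CH1}, and Coskun--Huizenga--Kopper \cite{CHK} obtain arbitrarily many connected components. In these examples the surface changes with $N$. Coskun and Huizenga \cite{CH2} also get arbitrarily many components on certain fixed blow-ups of $\pp^2$, assuming the SHGH conjecture and letting the polarization change with $N$. These constructions are in rank two. In Theorem \ref{main} the surface and the polarization are given in advance, and so by \cite{GiesekerLi, OGrady} the rank has to grow.

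{\em Remark on the method:}
When $K_X\cdot H>0$, a stable bundle $E$ can have $H^0(E)$ and $H^2(E)$ both nonzero. If $H^1(E)=0$, these two groups cannot cancel in a deformation, and their dimensions distinguish components. It is easy to prescribe them by a Serre construction with many points, but this makes $H^1$ very large. The work consists in removing $H^1$ by further extensions, without losing stability. On an irregular surface the sections of $E$ are replaced by a flat subbundle which survives in all deformations.

\section{Notations}
\label{notations}

We write $\Oo=\Oo_X$, $K=K_X$, $q=h^1(\Oo)$, $V=H^0(K)$ and $p_g=\dim V$. Twists $F(t)$ are by $tH$, and $J_Z$ is the ideal of $Z\subset X$. The {\em degree} of $F$ is $c_1(F)\cdot H$ divided by the positive generator of $\Pic(X)\cdot H$. Thus there is always a line bundle of degree $1$. The slope is $\mu=\deg/\rk$, and ``stable'' means torsion-free and slope stable.

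\begin{lemma}
\label{separate}
Two bundles in $M_X(r,L,c_2)$ having $H^1=0$ and different values of $h^0$, or of $h^2$, do not lie on a common irreducible component.
\end{lemma}
\begin{proof}
On the open set where $H^1=0$, the upper semicontinuous functions $h^0$ and $h^2$ have constant sum. Hence they are locally constant there.
\end{proof}

The next two lemmas are of a kind used by Yoshioka for K3 surfaces \cite{YoshiokaReflections}. We include the proofs.

\begin{lemma}
\label{degreeone}
Let $F$ be a stable sheaf of degree $1$, and $B$ a direct sum of line bundles of degree $0$. Let $0\to B\to E\to F\to0$ have class $e$. Suppose $\varphi_*e\neq0$ for every nonzero map $\varphi$ from $B$ to a line bundle of degree $0$. Then $E$ is stable.
\end{lemma}
\begin{proof}
Otherwise, since $\deg E=1$, there is a stable quotient $G$ of $E$ with $\deg G\leq0$. As $\Hom(F,G)=0$, the map $\varphi:B\to G$ is nonzero. A summand of $B$ therefore embeds in $G$, and stability forces $G$ to be equal to that line bundle. But $\varphi$ extends to $E$, so $\varphi_*e=0$.
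\end{proof}

\begin{lemma}
\label{farey}
Let $A$ and $P$ be stable bundles with $\rk A\deg P-\rk P\deg A=1$. For any subspace $U\subset\Ext^1(P,A)$, the corresponding extension $0\to A\to E\to P\otimes U\to0$ is stable.
\end{lemma}
\begin{proof}
Suppose $E'\subset E$ is saturated, with $0<\rk E'<\rk E$ and $\mu(E')\geq\mu(E)$. Write
$$
(\rk E',\deg E')=x(\rk A,\deg A)+y(\rk P,\deg P)
$$
with $x,y$ integers. The slope inequality says $y\geq x\dim U$. If $x\geq1$ we get $\rk E'\geq\rk E$, so $x\leq0$.

Now $x=\deg P\rk E'-\rk P\deg E'$. This expression is additive, positive on nonzero subsheaves of $A$, and nonnegative on subsheaves of $P\otimes U$. Hence $E'\cap A=0$, and $E'$ embeds in $P\otimes U$ with slope $\mu(P)$. Being reflexive, it is of the form $P\otimes U'$ with $0\neq U'\subset U$. The extension splits over $P\otimes U'$, contrary to $U'\subset\Ext^1(P,A)$.
\end{proof}

For a torsion-free sheaf $F$, multiplication by sections of $K$ gives a map
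$$
m_F:H^1(F)\longrightarrow V^*\otimes H^1(F\otimes K).
$$
Since $\Ext^1(F,\Oo)=H^1(F\otimes K)^*$, a quotient $W$ of $H^1(F\otimes K)$ defines an extension
\begin{equation}
\label{universal}
0\to W\otimes\Oo\to E\to F\to0.
\end{equation}
For $W=H^1(F\otimes K)$ we call it the {\em universal extension}. If $F$ is stable of degree $1$ then so is $E$, by Lemma \ref{degreeone}. The connecting map $H^1(F)\to W\otimes H^2(\Oo)$ is induced by $m_F$. So if $q=0$,
\begin{equation}
\label{cohomology}
h^0(E)=\dim W+h^0(F),\qquad H^1(E)=\ker\bigl(H^1(F)\to V^*\otimes W\bigr).
\end{equation}

\section{Serre extensions with many points}
\label{serre}

We need a version of the Serre construction in higher rank, compare \cite{LiQin} and \cite[Section 5.1]{HL}, which keeps track of cohomology.

Fix a bundle $S$ of rank $r-1\geq1$ and a line bundle $L$ such that
$$
\mu_{\max}(S)<\frac{\deg L}{r},
$$
and put $L'=L\otimes(\det S)^{-1}$. Fix a finite subscheme $Z_0$ such that some extension of $J_{Z_0}\otimes L'$ by $S$ is locally free. It will be empty except in Section \ref{pgpositive}. Let $Z=Z_0\cup Z_1$, where $Z_1$ consists of $\ell$ general points, and consider the extensions
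\begin{equation}
\label{serreext}
0\to S\to F\to J_Z\otimes L'\to0.
\end{equation}
We have $\det F=L$, and $c_2(F)-\ell$ is independent of $\ell$.

\begin{proposition}
\label{general}
The following hold for all $\ell\gg0$, the sheaf $G$ or the divisor $Y$ being fixed beforehand.
\newline
(a)\, If $G$ is torsion-free and is locally free near $Z_0$, then $H^0(F\otimes G\otimes\alpha)=H^0(S\otimes G\otimes\alpha)$ for every extension \eqref{serreext} and every $\alpha\in\Pic^0(X)$.
\newline
(b)\, The general $F$ is a stable vector bundle.
\newline
(c)\, If $G$ is locally free, then $\Hom(F,G)=\Hom(L',G)$ for general $F$.
\newline
(d)\, If $Z_0=\emptyset$ and $Y$ is an effective divisor, the restriction of the general $F$ to $Y$ is a general extension of $L'|_Y$ by $S|_Y$.
\end{proposition}
\begin{proof}
We use repeatedly the following remark. Given a bounded family of proper closed subsets of an irreducible variety, sufficiently many general points do not lie on any one member. Applied to zero sets of sections, it gives
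\begin{equation}
\label{nosections}
H^0(J_Z\otimes L'\otimes G\otimes\alpha)=0\quad\mbox{for all }\alpha\in\Pic^0(X),
\end{equation}
and hence (a). For (d), note that $Z$ is disjoint from $Y$. The cokernel of the restriction map on extension classes embeds in $\Ext^2(J_Z\otimes L',S(-Y))$, which vanishes by duality and \eqref{nosections}.

Near $p\in Z_1$, with local coordinates $x,y$, the sheaf $F$ is the cokernel of a map $(-y,x,\tilde e):\Oo\to\Oo^2\oplus S$. The vector $e_p=\tilde e(p)$ in the fiber $S_p$ is the local extension class. It maps to zero in the fiber of $F$, and $F$ is locally free at $p$ if and only if $e_p\neq0$.

Fix an integer $m\geq 1$. For a subset $Z'\subset Z_1$ of $m$ points there is an exact sequence
$$
\Ext^1(J_Z\otimes L',S)\to\bigoplus_{p\in Z'}S_p\to\Ext^2(J_{Z-Z'}\otimes L',S),
$$
and the last term vanishes for $\ell\gg0$ as before. So for general $F$ all the $e_p$ are nonzero, and the $[e_p]$ for $p\in Z'$ are $m$ general points of the bundle of lines $\pp(S)$. Local freeness along $Z_0$ is an open condition, satisfied by the pullback of the given extension of $J_{Z_0}\otimes L'$. Thus the general $F$ is locally free.

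The restriction to $S$ of a map $F\to G$ kills all the $e_p$. The nonzero maps $S\to G$ define a bounded family of proper closed subsets of $\pp(S)$. So, taking $m$ large, the restriction must be zero. The map then factors through $J_Z\otimes L'$ and extends to $L'$, which proves (c).

It remains to prove stability. Suppose $F'\subset F$ is saturated, with $0<\rk F'<r$ and $\mu(F')\geq\mu(F)$. By our assumption on $S$, the sheaf $F'$ is not contained in $S$. Its image in $L'$ therefore has double dual $L'(-C)$ with $C\geq0$. The intersection $S_0=F'\cap S$ is saturated in $S$ and has smaller rank than $S$. We have
$$
\deg S_0-\deg C=\deg F'-\deg L',
$$
which is bounded below independently of $\ell$. Also $\deg S_0$ is bounded above and $\deg C\geq0$, so both degrees are bounded. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, the pairs $(S_0,C)$ belong to a bounded family independent of $\ell$.

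The map of bundles $(S/S_0)^{**}\to(F/F')^{**}$ is an isomorphism away from $C$. So for each $p\in Z_1$, either $p\in C$, or $e_p$ maps to zero in the fiber of $(S/S_0)^{**}$. This puts all the $[e_p]$ on a proper closed subset of $\pp(S)$ determined by $(S_0,C)$, which is impossible for $m$ large.
\end{proof}

\section{From one bundle to many components}
\label{reduction}

In this section $q=0$ and $K\cdot H>0$. We show that Theorem \ref{main} follows from the existence of a single bundle.

\begin{hypothesis}
\label{hyp}
There is a stable bundle $P$ of degree $1$ and rank $\rho\geq2$ with $H^0(P)\neq0$ and $H^1(P)=0$.
\end{hypothesis}

\begin{proposition}
\label{many}
Under Hypothesis \ref{hyp}, the conclusion of Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
Choose a nonzero section $s$ of $P$. By stability it does not vanish on a curve, so $Q=P/\Oo$ is torsion-free. Take $t\geq1$ with $H^0(K(-t))=H^0(K\otimes Q(-t))=0$. Given $N\geq1$, put $a=\rho N+1$ and fix a line bundle $\Lambda$ of degree $N$. For $0\leq j\leq N$ let
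$$
S_j=(K^{-1})^{\oplus j}\oplus\Oo(-t)^{\oplus(a-1-j)}.
$$
Since $K\cdot H>0$, we have $\mu_{\max}(S_j)\leq-1<-N/a$. Proposition \ref{general} gives stable bundles $F_j\supset S_j$ of rank $a$ and determinant $\Lambda^{-1}$. We can give them all the same $c_2=\gamma$, for any $\gamma\gg0$. Put $A_j=F_j^*$. By duality and part (a),
$$
h^2(A_j)=h^0(S_j\otimes K)=j.
$$

We claim that $s^*:\Ext^1(P,A_j)\to H^1(A_j)$ is surjective. Its dual is the map $H^1(F_j\otimes K)\to H^1(F_j\otimes K\otimes P)$, whose kernel is the cokernel of
$$
H^0(F_j\otimes K\otimes P)\to H^0(F_j\otimes K\otimes Q).
$$
The target equals $H^0(S_j\otimes K\otimes Q)=H^0(Q)^{\oplus j}$. The subspace $H^0(P)^{\oplus j}$ of the source maps onto it, because $H^1(\Oo)=0$. This proves the claim.

By part (c), $h^0(A_j)$ is independent of $\gamma$. So Riemann--Roch gives, as $\gamma\to\infty$,
$$
h^1(A_j)=\gamma+O(1),\qquad\dim\Ext^1(P,A_j)\geq\rho\gamma+O(1).
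$$
Put $u=\max_jh^1(A_j)$. As $\rho\geq2$, for $\gamma$ large we can choose for each $j$ a subspace $U_j\subset\Ext^1(P,A_j)$ of dimension $u$ which maps onto $H^1(A_j)$. The extensions
$$
0\to A_j\to E_j\to P\otimes U_j\to0
$$
are stable by Lemma \ref{farey}. They have the same rank, determinant and $c_2$, and $\rk E_j-\rho\deg E_j=1$. The connecting map $H^0(P)\otimes U_j\to H^1(A_j)$ is surjective and $H^1(P)=0$. Therefore
$$
H^1(E_j)=0,\qquad h^2(E_j)=j+u\,h^2(P).
$$
By Lemma \ref{separate}, the bundles $E_0,\dots,E_N$ lie on $N+1$ different components.
\end{proof}

\section{The case $p_g=q=0$}
\label{pgzero}

Here the universal extension does not remove any of $H^1(F)$. We arrange for it to have $h^0>h^1$, and then cancel $H^1$ against $H^0$ by a deformation.

\begin{proposition}
\label{existzero}
If $p_g=q=0$ and $K\cdot H>0$, then Hypothesis \ref{hyp} holds.
\end{proposition}
\begin{proof}
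Take $L$ of degree $1$ and an integer $k>\max(0,L\cdot K)$. Let $F$ be the stable bundle given by Proposition \ref{general} for $S=(K^{-1})^{\oplus k}$. We have $\deg L'=1+k\deg K>\deg K$ and $H^0(K)=0$. So parts (a) and (c) give
$$
H^0(F)=0,\qquad H^0(F\otimes K)=H^0(\Oo^{\oplus k}),
$$
$$
\Hom(F,\Oo)=\Hom(F,K)=\Hom(F,L'\otimes K)=0.
$$
In particular $H^2(F)=H^2(F\otimes K)=0$. Let $E$ be the universal extension \eqref{universal}. It is a stable bundle of degree $1$ with $H^0(E)=W$, $H^1(E)=H^1(F)$ and $H^2(E)=0$. From $\chi(F\otimes K)-\chi(F)=L\cdot K$ we get
\begin{equation}
\label{positivechi}
h^0(E)-h^1(E)=h^1(F\otimes K)-h^1(F)=k-L\cdot K>0.
\end{equation}

We claim that $\Hom(E,F\otimes K)=0$. Apply $\Hom(F,-)$ to
$$
0\to\Oo^{\oplus k}\to F\otimes K\to J_Z\otimes L'\otimes K\to0.
$$
This shows that $\Hom(F,F\otimes K)=0$, and that $\Ext^1(F,\Oo^{\oplus k})\to\Ext^1(F,F\otimes K)$ is injective. Since the extension $E$ is universal, its connecting map is the composite
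$$
\Hom(W\otimes\Oo,F\otimes K)=\Hom(W\otimes\Oo,\Oo^{\oplus k})\cong\Ext^1(F,\Oo^{\oplus k})\to\Ext^1(F,F\otimes K).
$$
It is therefore injective, and the claim follows.

By duality $\Ext^2(F,E)=0$. Apply $\Hom(-,E)$ to \eqref{universal}, recalling that $H^2(E)=0$. We find that $\Ext^2(E,E)=0$, and that the cup product map
$$
\Ext^1(E,E)\to\Ext^1(W\otimes\Oo,E)=\Hom(H^0(E),H^1(E))
$$
is surjective. By \eqref{positivechi} we can choose $\xi\in\Ext^1(E,E)$ inducing a surjection $\xi_*:H^0(E)\to H^1(E)$. As $E$ is unobstructed, $\xi$ is tangent to a deformation $E_t$ over a disc. The cohomology of $E_t$ is computed by a map $H^0(E)\to H^1(E)$ of the form $t\xi_*+O(t^2)$. For small $t\neq0$ this map is surjective with nonzero kernel, and $P=E_t$ is the required stable bundle.
\end{proof}

\section{The case $p_g>0$, $q=0$}
\label{pgpositive}

Now deformations may be obstructed, but \eqref{cohomology} offers another route. We look for a stable $F$ of degree $1$ such that $m_F$ is injective. The difficulty comes from the fixed divisor $D$ of $|K|$, which is the whole canonical curve when $p_g=1$.

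In this section $Q$ denotes the cokernel of the natural map $\Oo\to V^*\otimes K$. That map factors through a map $\Oo(D)\to V^*\otimes K$ with finitely many zeros, so the torsion subsheaf of $Q$ is $\Oo(D)/\Oo$. For torsion-free $F$ we have an exact sequence
\begin{equation}
\label{koszul}
0\to F\to V^*\otimes F\otimes K\to F\otimes Q\to0.
\end{equation}
Hence $m_F$ is injective if and only if $V^*\otimes H^0(F\otimes K)\to H^0(F\otimes Q)$ is surjective. We will choose $S$ so as to supply all the sections needed for this.

Fix $L$ of degree $1$. The tautological extension of $H^1(L)\otimes\Oo$ by $L$ has no $H^1$, since $q=0$. Adding a summand $\Oo$, we get a bundle $F_0$ of rank $k+1\geq2$ with $\det F_0=L$ and $H^1(F_0)=0$. Put
$$
U=H^0(F_0(D)),\qquad F_1=F_0\oplus(U\otimes\Oo).
$$
Map $U\otimes\Oo(-D)$ to $F_1$ by evaluation on the first factor and inclusion on the second. Let $S'\subset F_1$ be the saturation of the image. It is a vector bundle, and the projection $S'\to U\otimes\Oo$ is injective. In particular it has no subsheaf of positive degree.

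Choose $t\geq1$ such that $F_1(t)$ is globally generated and $H^0(Q^{**}(-t))=0$. The sheaf $F_1/S'$ is torsion-free of rank $k+1$, so $k$ general sections of $F_1(t)$ are independent modulo $S'$ outside a finite set. They give an exact sequence
$$
0\to S\to F_1\to J_{Z_0}\otimes L'\to0,\qquad S=S'\oplus\Oo(-t)^{\oplus k}.
$$
Since $\mu_{\max}(S)\leq0$, we are in the situation of Section \ref{serre}. One of the extensions \eqref{serreext} is the torsion-free sheaf
$$
F_2=\ker\bigl(F_1\to L'|_{Z_1}\bigr).
$$

\begin{lemma}
\label{special}
For $\ell\gg0$, the map $V^*\otimes H^0(S'\otimes K)\to H^0(F_2\otimes Q)$ is surjective.
\end{lemma}
\begin{proof}
The sheaf $Q$ is locally free near $Z_1$, so $F_2\otimes Q\subset F_1\otimes Q$. Write a section of $F_2\otimes Q$ as
$$
x=(x_0,x_1)\in H^0(F_0\otimes Q)\oplus\bigl(U\otimes H^0(Q)\bigr).
$$
Its image in $L'\otimes Q^{**}$ vanishes at the $\ell$ general points of $Z_1$, hence is zero. So the image $\bar x$ of $x$ in $F_1\otimes Q^{**}$ is a section of $S\otimes Q^{**}$. By the choice of $t$ it is a section of $S'\otimes Q^{**}$.

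Since $q=0$, the map $V^*\otimes V\to H^0(Q)$ is surjective. Since $D$ is the fixed divisor, the subspace $U\otimes H^0(K(-D))$ of $H^0(S'\otimes K)$ projects onto $U\otimes V$. After subtracting the image of an element of $V^*\otimes H^0(S'\otimes K)$, we may therefore assume $x_1=0$. But $S'\otimes Q^{**}\to U\otimes Q^{**}$ is injective, so now $\bar x=0$. This means that $x_0$ is a section of $F_0(D)/F_0$.

As $H^1(F_0)=0$, we can lift $x_0$ to $w\in H^0(F_0(D))=U$. By the definition of $S'$, the pair $(w,w\otimes1)$ is a section of $S'(D)$. Its class in $F_1(D)/F_1$ is $(x_0,0)$. So its image under $\Oo(D)\to V^*\otimes K$ is an element of $V^*\otimes H^0(S'\otimes K)$ mapping to $x$.
\end{proof}

\begin{proposition}
\label{existpositive}
If $q=0$ and $p_g>0$, then Hypothesis \ref{hyp} holds.
\end{proposition}
\begin{proof}
By Proposition \ref{general}(a) and \eqref{koszul}, for every extension \eqref{serreext} the image of $V^*\otimes H^0(F\otimes K)$ in $H^0(F\otimes Q)$ has dimension
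$$
p_g\,h^0(S\otimes K)-h^0(S).
$$
By Lemma \ref{special} this number equals $h^0(F_2\otimes Q)$. The sheaves $F\otimes Q$ form a flat family over the space of extension classes, again by \eqref{koszul}. By semicontinuity, the image is all of $H^0(F\otimes Q)$ for general $F$.

Thus the general $F$ is a stable bundle of degree $1$ with $m_F$ injective. Its universal extension $P$ is stable, and $H^1(P)=0$ by \eqref{cohomology}. Finally $h^0(P)\geq h^1(F\otimes K)\geq-\chi(F\otimes K)>0$ for $\ell\gg0$.
\end{proof}

Propositions \ref{many}, \ref{existzero} and \ref{existpositive} prove Theorem \ref{main} for regular surfaces.

\section{The irregular case}
\label{irregular}

Suppose now $q>0$ and $\chi(\Oo)>0$, and put $T=\Pic^0(X)$. By the classification of surfaces, $X$ is properly elliptic or of general type. If the Albanese image is a curve, let $g$ be the Albanese fibration. Its base has genus $q$, and $T$ is pulled back from the base. This includes the elliptic case, where $\chi(\Oo)>0$ implies that $g$ is the elliptic fibration. If the Albanese image is a surface, let $g$ be the contraction to the minimal model. In either case $g$ contracts all the curves which are contracted in the minimal model.

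Let $T^\circ\subset T-\{\Oo\}$ be the dense open set where $h^0(K\otimes\beta)$ is minimal. This minimum is at least $\chi(\Oo)>0$. Fix $\beta_1\neq\beta_2$ in $T^\circ$ and nonzero sections $s_k\in H^0(K\otimes\beta_k)$, with divisors $C_1$ and $C_2$. Let $D$ be the greatest common divisor of $C_1$ and $C_2$.

\subsection{Bundles on the common divisor}

The curve $D$ may be reducible and nonreduced. If $D=0$, the statements about it below are vacuous.

\begin{lemma}
\label{connected}
If $0<D'\leq D$, then $D'\cdot(K-D')\geq0$. If equality holds, $g$ contracts $D'$.
\end{lemma}
\begin{proof}
Let $\pi:X\to X_0$ be the contraction to the minimal model, and let $\epsilon_i$ be the total transforms of the exceptional curves of the successive blow-ups. Put $D_0=\pi_*D'$ and $M_0=\pi_*(C_1-D')$, so $D_0+M_0\equiv K_{X_0}$. Writing $D'\equiv\pi^*D_0+\sum a_i\epsilon_i$, we get
$$
D'\cdot(K-D')=D_0\cdot M_0+\sum a_i(a_i-1)\geq D_0\cdot M_0.
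$$
In the elliptic case $D'$ is supported in fibers, and $D_0\cdot M_0=-D_0^2\geq0$.

Suppose $X$ is of general type. We have $M_0\neq0$. Otherwise $\pi_*C_2\geq\pi_*C_1$, so these numerically equivalent divisors would be equal, and $\beta_1=\beta_2$. If $D_0=0$ then $D'$ is contracted and we are done. If $D_0\neq0$, then $D_0\cdot M_0>0$ by the usual connectedness argument. Indeed, if $D_0\cdot M_0\leq0$, nefness of $K_{X_0}$ gives $D_0^2\geq0$ and $M_0^2\geq0$. The Hodge index theorem then makes $D_0$ and $M_0$ proportional and of square zero, contrary to $K_{X_0}^2>0$.
\end{proof}

The next lemma is related to Beauville's criterion for the existence of a theta divisor on a nodal curve \cite{Beauville}. The proof follows the pattern of Schofield's argument for general representations of quivers \cite{Schofield}.

\begin{lemma}
\label{theta}
There is a line bundle $\theta\in K|_D\otimes\Pic^0(D)$ with $H^1(\theta)=0$, and a section $\sigma$ which generates $\theta$ at the generic point of each component of $D$ not contracted by $g$.
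\end{lemma}
\begin{proof}
Given $\theta$, let $D'\leq D$ be the largest subdivisor on which all sections of $\theta$ vanish. Put $\theta'=\ker(\theta\to\theta|_{D'})$, a line bundle on $D-D'$. There are finitely many possible $D'$. So $D'$ and $h^0(\theta')$ are constant on a dense open subset of the smooth variety $K|_D\otimes\Pic^0(D)$, and we take $\theta$ there.

By maximality of $D'$, a general section $\sigma:\Oo_D\to\theta'$ has cokernel of finite length. Hence $H^1(\Oo_D)\to H^1(\theta')$ is surjective. On the other hand, this map gives the obstruction to extending $\sigma$ to first order deformations of $\theta$. It is zero because $h^0(\theta')$ is locally constant. Thus $H^1(\theta')=0$.

It follows that $H^0(\theta|_{D'})=0$ and $H^1(\theta)=H^1(\theta|_{D'})$. But
$$
\chi(\theta|_{D'})=\tfrac12D'\cdot(K-D')\geq0
$$
by Lemma \ref{connected}. So this number is zero, $H^1(\theta)=0$, and $D'$ is contracted by $g$.
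\end{proof}

\begin{lemma}
\label{eta}
There is a line bundle $L$ of degree $1$ on $X$ such that for all $r\gg0$, there is a bundle $\eta$ of rank $r$ on $D$ with $\det\eta=L|_D$ and $H^0(\eta(D))=0$. If $g$ is a fibration, we can take $L$ of negative degree on its fibers.
\end{lemma}
\begin{proof}
Choose $b$ such that every line bundle on $D$ of degree $\geq b$ on each irreducible component has $H^1=0$. Let $A$ be the pullback by $g$ of an ample divisor. The divisor $(H^2)A-(A\cdot H)H$ has degree $0$ and is negative on all curves contracted by $g$. Add a large multiple of it to a divisor of degree $1$. We obtain $L$ with $(K-L)\cdot\Gamma\geq b$ for each contracted component $\Gamma$ of $D$, and negative on the fibers if $g$ is a fibration.

Choose an effective Cartier divisor $z$ on $D$, supported at points of the other components where $\sigma$ generates $\theta$, such that $(K-L)\cdot\Gamma+\deg(z|_\Gamma)\geq b$ for every component $\Gamma$. For $r\gg 0$, take $r-1$ functions spanning $H^0(\Oo_z)$. They define a map $\theta^{\oplus(r-1)}\to\theta|_z$ which is surjective on global sections. Its kernel $\eta_1$ is locally free, with $H^1(\eta_1)=0$ and $\det\eta_1=\theta^{r-1}(-z)$. The line bundle
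$$
\eta_2=(K^r\otimes L^{-1})|_D\otimes(\det\eta_1)^{-1}
$$
has degree $\geq b$ on each component, so $H^1(\eta_2)=0$. Put $\eta=(\eta_1\oplus\eta_2)^*\otimes K$. Its determinant is $L|_D$. Since $\omega_D=K(D)|_D$, duality gives $H^0(\eta(D))=0$.
\end{proof}

\subsection{Extensions by many flat line bundles}

Fix this $L$. If $g$ is a fibration, fix also a smooth fiber $f$. It has positive genus, since $X$ is not ruled.

\begin{lemma}
\label{quotient}
For each $r\gg0$, and then each $c_2\gg0$, there is a bundle $F\in M_X(r,L,c_2)$ such that:
\newline
(i)\, for general $\alpha\in T$, multiplication by $(s_1,s_2)$ is an injection
$$
H^1(F\otimes\alpha^{-1})\to\bigoplus_{k=1,2}H^1(F\otimes K\otimes\beta_k\otimes\alpha^{-1});
$$
(ii)\, $\Hom(\alpha,F)=0$ for all $\alpha\in T$, and $H^0(F|_f)=0$ if $g$ is a fibration.
\end{lemma}
\begin{proof}
Apply Proposition \ref{general} with $S=\Oo(-t)^{\oplus(r-1)}$ and $t\gg0$. On the curve $D$, any $r-1$ general sections of the globally generated bundle $\eta(t)$ are everywhere independent. So $\eta$ is an extension of $L'|_D$ by $S|_D$. By part (d) and semicontinuity, $H^0(F(D)|_D)=0$.

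The cokernel $Q$ of $(s_1,s_2):\Oo\to\bigoplus_kK\otimes\beta_k$ has torsion subsheaf $\Oo(D)|_D$. If $\overline Q$ is its torsion-free quotient, then $H^0(F\otimes\overline Q)=0$ by part (a). Hence $H^0(F\otimes Q)=0$. The same holds for $F\otimes Q\otimes\alpha^{-1}$ with $\alpha$ general, which gives (i).

The first statement of (ii) is part (a). For the second, take the direct sum of $r-1$ nontrivial line bundles of degree $0$ on $f$ and one of negative degree, with total determinant $L|_f$. It has no sections, and we apply part (d) as before.
\end{proof}

Fix such an $F$, with $c_2$ large enough that $\chi(F\otimes K)<0$. The spaces $\Ext^1(F,\alpha)$ are then nonzero, and they form a vector bundle ${\bf E}$ over a dense open subset of $T$. A point $(\alpha_i,e_i)_{1\leq i\leq n}$ of the irreducible variety ${\bf E}^n$ defines an extension
\begin{equation}
\label{flat}
0\to B\to E\to F\to0,\qquad B=\alpha_1\oplus\dots\oplus\alpha_n.
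\end{equation}

\begin{lemma}
\label{injective}
For $n\gg0$ and a general point of ${\bf E}^n$, the bundle $E$ is stable and $\Ext^1(B,B)\to\Ext^1(B,E)$ is surjective.
\end{lemma}
\begin{proof}
The $\alpha_i$ are distinct and the $e_i$ are nonzero, so Lemma \ref{degreeone} gives stability. For the second statement we need $\Ext^1(B,F)\to\Ext^2(B,B)$ to be injective. By symmetry it suffices to show that
\begin{equation}
\label{first}
\Ext^1(\alpha_1,F)\to\bigoplus_{j\neq1}\Ext^2(\alpha_1,\alpha_j),\qquad x\mapsto(e_j\circ x)_j
\end{equation}
is injective at a general point. Consider the open subset of ${\bf E}^n$ where $h^1(F\otimes\alpha_1^{-1})$ is minimal and $\alpha_1\otimes\alpha_j^{-1}\in T^\circ$ for $j\neq1$. There \eqref{first} is a map of vector bundles, so one point of injectivity is enough.

Take $\alpha_1$ general. Choose the other pairs so that for $k=1,2$ they include a basis of $\Ext^1(F,\alpha_1\otimes\beta_k^{-1})$. If $\alpha_j=\alpha_1\otimes\beta_k^{-1}$, then $s_k$ belongs to the dual of $\Ext^2(\alpha_1,\alpha_j)$, and $\langle e_j\circ x,s_k\rangle=\langle e_j,s_kx\rangle$ under Serre duality. An element $x$ of the kernel therefore has $s_1x=s_2x=0$. It is zero by Lemma \ref{quotient}(i).
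\end{proof}

\subsection{The flat subbundle survives}

For a vector bundle $G$, let $\nu(G)$ be the rank of $g_*G$ if the Albanese image is a curve. If the Albanese image is a surface, let $\nu(G)$ be the number, possibly infinite, of $\alpha\in T$ with $\Hom(\alpha,G)\neq0$. The function $\nu$ is constructible on the moduli space, and is unchanged by twisting with elements of $T$.

\begin{proposition}
\label{survives}
For $E$ as in Lemma \ref{injective}, every sufficiently small deformation $E'$ of $E$ has $\nu(E')=n$.
\end{proposition}
\begin{proof}
We first put $B$ in a family $B_\tau$, over a smooth base, whose Kodaira--Spencer map is onto $\Ext^1(B,B)$.

If the Albanese image is a surface, then $H^1(\alpha)=0$ for general $\alpha\in T$, by the generic vanishing theorem \cite{GreenLazarsfeld}. So $\Ext^1(\alpha_i,\alpha_j)=0$ for $i\neq j$, and it is enough to move the $\alpha_i$ in $T$.

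If the Albanese image is a curve, write $B=g^*\overline B$. The base has genus $q$, so the Leray sequence gives $H^0(R^1g_*\Oo)=0$. By semicontinuity this remains true after a general twist of degree $0$. Hence $\Ext^1(B,B)=\Ext^1(\overline B,\overline B)$. We take the pullback of a versal family of $\overline B$, whose base is smooth because $\overline B$ is a bundle on a curve.

Now let $E_y$ be any deformation of $E$. Near the base point, the groups $\Ext^i(B_\tau,E_y)$ are computed by a complex of trivial bundles with fibers $\Ext^i(B,E)$, whose differentials $d^i(\tau,y)$ vanish at the base point. Let $\iota\in\Hom(B,E)$ be the inclusion. The derivative in $\tau$ of
$$
(\tau,y)\mapsto d^0(\tau,y)\,\iota\in\Ext^1(B,E)
$$
is, up to sign, the Kodaira--Spencer map followed by $\Ext^1(B,B)\to\Ext^1(B,E)$. It is surjective by Lemma \ref{injective}. By the implicit function theorem, for each small $y$ there are a small $\tau$ and a map $B_\tau\to E_y$ close to $\iota$. This map is the inclusion of a subbundle, so we have
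$$
0\to B_\tau\to E_y\to F'\to0
$$
with $F'$ a small deformation of $F$.

By semicontinuity and compactness of $T$, the bundle $F'$ still satisfies Lemma \ref{quotient}(ii). In the fibration case this implies $g_*F'=0$. In both cases $\nu(E_y)=\nu(B_\tau)=n$.
\end{proof}

\section{Conclusion of the proof}
\label{conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to finish the case $q>0$. For $R\gg0$, Lemma \ref{quotient} gives bundles $F_j$ of rank $R+j$, for $0\leq j\leq N$, with determinant $L$ and the same large $c_2$. For $n\gg0$, let $E_j$ be a general extension \eqref{flat} of $F_j$ by $n-j$ line bundles. The $E_j$ are stable of degree $1$, with the same rank and $c_2$. Since $T$ is divisible, we can twist each one by an element of $T$ to make its determinant $L$. By Proposition \ref{survives}, the generic value of $\nu$ on any component of $M_X(R+n,L,c_2)$ through $E_j$ is $n-j$. So there are at least $N+1$ components.
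\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
Clearly (b) implies (c), and (c) implies (a) by Theorem \ref{main}. Assume (a). Then $X$ is rational or K3, and (b) is a consequence of two known results. The moduli space of stable bundles for a polarization $H'$ is irreducible or empty if $K\cdot H'<0$ \cite[Corollary 1.7]{YoshiokaNote}. The same holds if $X$ is K3 and $H'$ is general for the given Chern classes \cite{YoshiokaAbelian, KLS}.

There are rational classes $H'$ of this kind arbitrarily near $H$; in the rational case this is because $K\not\equiv0$. Stability of a given bundle is an open condition on the polarization. So we can choose $H'$ such that each component of $M_X(r,L,c_2)$ contains an $H'$-stable bundle. The bundles stable for both $H$ and $H'$ then form a dense open subset of $M_X(r,L,c_2)$. It is also open in the moduli space for $H'$, hence irreducible.
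\end{proof}

\section{Bundles of degree one on a hypersurface}
\label{hypersurface}

We now prove Theorem \ref{quintic}. Here $H$ is the hyperplane class, $K=\Oo(d-4)$ is globally generated, and $H^1(\Oo(n))=0$ for all $n$.

Fix $R>Np_g+1$. For $0\leq j\leq N$, apply Proposition \ref{general} with $L=\Oo(1)$ and
$$
S_j=(K^{-1})^{\oplus jp_g}\oplus\Oo(3-d)^{\oplus(R+j-1-jp_g)}.
$$
We get stable bundles $F_j$ of rank $R+j$, with any common value $c_2\gg0$. They have $h^0(F_j)=0$ and $h^0(F_j\otimes K)=jp_g$, and $H^2(F_j\otimes K)=0$ by stability. Let $Q$ be as in Section \ref{pgpositive}. Since $H^1(S_j)=0$, the space $V^*\otimes H^0(S_j\otimes K)$ maps onto $H^0(S_j\otimes Q)=H^0(F_j\otimes Q)$. So $m_{F_j}$ is injective, and the universal extension $E_j$ is a stable bundle with $H^1(E_j)=0$. By Riemann--Roch,
$$
h^0(E_j)=h^1(F_j\otimes K)=c_2+jp_g-(R+j)(1+p_g)-\tfrac12H\cdot(H+K).
$$
The rank of $E_j$ is therefore
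$$
r=c_2-Rp_g-\tfrac12H\cdot(H+K).
$$
It is independent of $j$ and takes every sufficiently large value. As $h^0(E_j)=r-R-j$, Lemma \ref{separate} gives $N+1$ components of $M_X(r,1,c_2)$.

Finally let $d=5$, so $K=\Oo(1)$. Let $\Gamma\subset\pp^3$ be either a twisted cubic or a smooth plane cubic, meeting $X$ transversally. Let $Z$ consist of $9$ of the $15$ intersection points. In the plane case choose $Z$ so that $\Oo_\Gamma(Z)\not\cong\Oo_\Gamma(3)$. This is possible, since exchanging one point changes the class of $Z$.

Put $A=\omega_\Gamma(Z)\otimes\Oo_\Gamma(-2)$. It has degree $1$ on the twisted cubic and degree $3$ on the plane cubic. In both cases $A$ is globally generated and $H^1(\Gamma,A^{-1}(1))=0$. Since $\Gamma$ is projectively normal and $\Oo_\Gamma(1)$ is nonspecial,
$$
H^1(J_Z(2))^*=H^0(\Gamma,A),\qquad H^1(J_Z(1))^*=H^0(\Gamma,A(1)).
$$
Choose a base point free pencil $W^*\subset H^0(\Gamma,A)$, and form the extension \eqref{universal}:
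$$
0\to W\otimes\Oo\to E\to J_Z(1)\to0.
$$
The local extension class at $p\in Z$ is evaluation of the pencil at $p$. It is nonzero, so $E$ is locally free. By Lemma \ref{degreeone}, $E\in M_X(3,1,9)$. The sequence
$$
0\to A^{-1}(1)\to W^*\otimes\Oo_\Gamma(1)\to A(1)\to0
$$
shows that $W^*\otimes V\to H^0(\Gamma,A(1))$ is surjective. So $H^1(E)=0$ by \eqref{cohomology}. However, $h^0(E)=2+h^0(J_Z(1))$ equals $2$ for the twisted cubic and $3$ for the plane cubic. By Lemma \ref{separate}, $M_X(3,1,9)$ is reducible. This completes the proof of Theorem \ref{quintic}.

\section{Some remaining questions}

We have not treated surfaces with $\chi(\Oo_X)\leq0$. These are the irrational ruled surfaces, the surfaces birational to abelian or bielliptic ones, and the properly elliptic surfaces with $\chi(\Oo_X)=0$. For them the sections $s_1,s_2$ of Section \ref{irregular} need not exist, and a different way of keeping a subbundle under deformation would be required.

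Our invariants are locally constant only on open subsets of the moduli space, so the components we construct may meet. It would be interesting to know whether, on a fixed surface such as the very general quintic, the number of connected components is unbounded too.

\end{document}
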